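\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\title[Local existence of the conical Ricci flow]{A short proof of local existence for the Ricci flow on conical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yin's theorem that the normalized Ricci flow on a surface with conical singularities exists for a short time and preserves the cone angles, the volume and the Gauss--Bonnet formula. All cone angles are allowed. We mollify the initial metric and its curvature separately and apply the ordinary maximum principle once, on the closed surface. No linear theory on cones is needed.
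\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemann surface $S$, the normalized Ricci flow
\begin{equation}\label{eqn_flow}
\frac{\partial g}{\partial t}=(r-2K)g
\end{equation}
carries every smooth conformal metric to one of constant curvature, by the work of Hamilton \cite{Ham} and Chow \cite{Chow}. Here $K$ is the Gauss curvature and $r$ is the average of the initial scalar curvature.

Now fix a divisor $\beta=\sum_{i=1}^n\beta_ip_i$ with all $\beta_i>-1$. A cone metric in the class $(S,\beta)$ has the form $e^{2w}\abs{z}^{2\beta_i}\abs{dz}^2$ near $p_i$, with $w$ bounded, so its angle there is $2\pi(\beta_i+1)$. The Gauss--Bonnet formula for such metrics \cite{Tro} reads
\begin{equation}\label{eqn_GB}
\frac1{2\pi}\int_S K\,dA=\chi(S)+\sum_{i=1}^n\beta_i .
\end{equation}
The main theorem of Yin \cite{Yin1} concerns a cone metric whose curvature lies both in a weighted H\"older space and in $H^1$. It asserts that \eqref{eqn_flow} can be solved for a short time within the class $(S,\beta)$, and that the solution preserves the volume and \eqref{eqn_GB}. Our aim is a simple proof of this theorem. The precise statement, Theorem \ref{thm_main}, comes after the definitions. It does not need the $H^1$ hypothesis, and it includes a curvature bound and an explicit existence time.

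The argument in \cite{Yin1} solves linear equations through Neumann problems on an exhaustion and then invokes the Schauder fixed point theorem. Yin later pointed out a gap: the continuity of the fixed point map was not verified (\cite[Remark 1.2]{Yin2}, \cite[Remark 1.4]{Yin3}). His proof in \cite{Yin3} develops a theory of weak solutions on conical surfaces and assumes two more derivatives of the initial curvature. For angles less than $2\pi$, Mazzeo, Rubinstein and Sesum \cite{MRS} obtain the flow by microlocal analysis of the heat operator. In that range one can also use Schauder estimates for cone metrics, as in Guo and Song \cite{GS}.

Closest to our method are the constructions of the conical K\"ahler--Ricci flow by Wang \cite{Wang} and by Liu and Zhang \cite{LZ}, again for angles less than $2\pi$. We take from them the idea of approximating by smooth twisted flows on the closed manifold. Smooth approximation also yields the pluripotential solutions of \cite{GLZ}. The proofs in \cite{Wang,LZ} work with K\"ahler potentials and rest on a Laplacian estimate, which uses explicit model metrics, their curvature and a barrier function. Wang also prepares the initial data by solving two elliptic equations, so that a Laplacian bound survives the smoothing. All these papers prove much more than local existence on surfaces, which is our only concern.

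The simplification comes from treating the initial metric $g_0$ and its curvature $K_0$ as \emph{unrelated} coefficients in the equation for the conformal factor $u$, and mollifying each of them. This does not increase $\sup\abs{K_0}$. Hamilton's evolution equation for the curvature \cite{Ham} does not use any relation between the two coefficients, so it bounds $\partial_tu$ for a time that depends only on $\sup\abs{K_0}$. This is the only a priori estimate that is global on $S$. It bounds $u$, so the cone angles persist. It bounds $\Delta u$, so $u$ is locally Lipschitz and the Euclidean Schauder estimates apply. (Lipschitz continuity is deduced from a curvature bound in a similar way in \cite[\S2.3]{PSSW}, for a flow already known to exist.) Finally, it gives \eqref{eqn_GB} by dominated convergence.

Section \ref{two} recalls the function spaces in the statement. Section \ref{three} treats the equation with smooth coefficients, and Section \ref{four} passes to the limit.

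\section{Weighted H\"older spaces}\label{two}

This section contains only definitions. Fix $\alpha\in(0,1)$ and an integer $l\ge0$, and put $S^\circ=S\setminus\{p_1,\dots,p_n\}$. For functions of space and time, $C^{l,\alpha}$ means the parabolic H\"older space, in which a time derivative counts twice. The symbol $\Delta$ without subscript is the Euclidean Laplacian.

Choose a conformal coordinate $z$ centered at $p_i$. For small $\lambda\in(0,1]$ write
\begin{equation*}
f_\lambda(z,t)=f(\lambda z,\mu t),\qquad \mu=\lambda^{2\beta_i+2}\le1 .
\end{equation*}

\begin{defn}
A function $f$ belongs to $C^{l,\alpha}((S,\beta)\times[0,T])$ if it is $C^{l,\alpha}$ on compact subsets of $S^\circ\times[0,T]$ and if, for each $p_i$ and each annulus $\Omega\Subset\mathbb C\setminus\{0\}$ centered at $0$, the norm of $f_\lambda$ in $C^{l,\alpha}(\Omega\times[0,T/\mu])$ stays bounded as $\lambda\to0$. Those $f$ that do not depend on $t$ form $C^{l,\alpha}(S,\beta)$.
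\end{defn}

These are the spaces of \cite[\S2]{Yin1}. There one takes only $\mu=4^{-k}$ and a single annulus, with coordinates $(\abs{z}^{\beta_i+1}/(\beta_i+1),\arg z)$. This makes no difference, since consecutive rescaled copies of that annulus overlap.

\begin{defn}
A conformal metric $g_0$ is a \emph{$C^{l,\alpha}$ cone metric} in the class $(S,\beta)$ if it is locally $C^{l,\alpha}$ on $S^\circ$ and equals $e^{2w}\abs{z}^{2\beta_i}\abs{dz}^2$ near each $p_i$, with $w\in C^{l,\alpha}(S,\beta)$.
\end{defn}

The curvature of $g_0$ is given for $z\neq0$ by
\begin{equation}\label{eqn_K0}
-\Delta w=K_0\,e^{2w}\abs{z}^{2\beta_i},
\end{equation}
and by the same formula without $\abs{z}^{2\beta_i}$ in a chart of $S^\circ$. For $l<2$ this is meant in the sense of distributions. Our $K_0$ will be locally $C^{0,\alpha}$, so $g_0$ is in any case locally $C^{2,\alpha}$ on $S^\circ$ by elliptic regularity. Finally, $H^1(S,\beta)$ is the Sobolev space with squared norm $\int_S(f^2+\abs{\nabla f}_{g_0}^2)\,dA_{g_0}$.

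\section{Equations with smooth coefficients}\label{three}

We first state the classical results to be used. In this section $\Omega'\Subset\Omega$ are concentric discs or annuli in the plane.

\begin{prop}\label{prop_classical}
{\rm(1)} Every $v\in C^2(\Omega)$ satisfies
\[
\sup_{\Omega'}\abs{\nabla v}\le C(\Omega,\Omega')\Big(\sup_\Omega\abs v+\sup_\Omega\abs{\Delta v}\Big).
\]

{\rm(2)} Let $k\ge0$, and let $v\in C^{2,\alpha}_{loc}(\Omega\times[0,\tau])$ solve $\partial_tv=A\Delta v+B$ with $A>0$ and $v(\cdot,0)=0$. If $1/\tau$, $1/A$, $\abs v$ and the $C^{k,\alpha}$ norms of $A$ and $B$ are at most $M$, then
\[
\norm{v}_{C^{k+2,\alpha}(\Omega'\times[0,\tau])}\le C(M,k,\alpha,\Omega,\Omega').
\]

{\rm(3)} On a closed manifold, a strictly parabolic quasilinear scalar equation of second order with smooth coefficients and smooth initial value has a unique smooth solution for a short time.
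\end{prop}

See \cite[Theorem 3.9]{GT} for (1), \cite[Chapter IV, \S\S5, 10]{LSU} for (2), and \cite{MM} for (3). No upper bound on $\tau$ enters (2), because the local Schauder estimates can be applied on overlapping time intervals of length at most $2$.

For our nonlinear equation, bounds on $u$ and $\partial_tu$ control all other derivatives.

\begin{lem}\label{lem_local}
Let $a,f\in C^{k,\alpha}(\Omega)$ with $a>0$, let $c\in\mathbb R$, and let $u\in C^{2,\alpha}_{loc}(\Omega\times[0,\tau])$ solve
\begin{equation}\label{eqn_local}
\partial_tu=e^{-2u}(a\Delta u-f)+c,\qquad u(\cdot,0)=0 .
\end{equation}
If $\abs u$, $\abs{\partial_tu}$, $\abs c$, $1/\tau$, $1/a$ and the $C^{k,\alpha}$ norms of $a$ and $f$ are at most $M$, then
\[
\norm{u}_{C^{k+2,\alpha}(\Omega'\times[0,\tau])}\le C(M,k,\alpha,\Omega,\Omega').
\]
\end{lem}

\begin{proof}
We shrink the domain a little at each step. The equation bounds $\Delta u$, so Proposition \ref{prop_classical}(1) bounds $\nabla u$. As $u$ and $\partial_tu$ are bounded too, $u$ is bounded in $C^{0,\alpha}$. If $u$ is bounded in $C^{i,\alpha}$ for some $i\le k$, then so are $A=ae^{-2u}$ and $B=c-fe^{-2u}$, and Proposition \ref{prop_classical}(2) bounds $u$ in $C^{i+2,\alpha}$. Apply this for $i=0,\dots,k$.
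\end{proof}

In the next lemma $F$ need not be the curvature of $g$, and none of the constants depends on $g$.

\begin{lem}\label{lem_smooth}
Let $g$ be a smooth conformal metric on $S$ and let $\kappa>0$. Suppose that $F\in C^\infty(S)$ and $r\in\mathbb R$ satisfy $\abs F\le\kappa$ and $\abs r\le2\kappa$. Then the problem
\begin{equation}\label{eqn_main}
\partial_tu=\frac r2-Q,\qquad Q:=e^{-2u}(F-\Delta_gu),\qquad u(\cdot,0)=0
\end{equation}
has a smooth solution on $S\times[0,T]$, where $T=1/(8\kappa)$, and
\begin{equation}\label{eqn_bounds}
\abs Q\le2\kappa,\qquad\abs{\partial_tu}\le3\kappa,\qquad\abs u\le1 .
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{prop_classical}(3) there is a smooth solution on a maximal interval $[0,T_*)$. Differentiating the definition of $Q$ gives
\begin{equation*}
\partial_tQ=-2Q\,\partial_tu-e^{-2u}\Delta_g\partial_tu=e^{-2u}\Delta_gQ+Q(2Q-r),\qquad Q(\cdot,0)=F .
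\end{equation*}
On $[0,T]$ the function $y=\kappa/(1-4\kappa t)$ satisfies $\kappa\le y\le2\kappa$ and $y'=4y^2\ge y(2y+\abs r)$. Thus $y$ is a supersolution and $-y$ is a subsolution, and the maximum principle on the closed surface $S$ gives $\abs Q\le y$. Hence $\abs{\partial_tu}\le3\kappa$ and $\abs u\le3\kappa T<1$, which proves \eqref{eqn_bounds} for $t\in[0,T]\cap[0,T_*)$.

Suppose that $T_*\le T$. In a conformal chart, \eqref{eqn_main} has the form \eqref{eqn_local}. So Lemma \ref{lem_local}, with $\tau\uparrow T_*$, bounds every derivative of $u$ on $S\times[0,T_*)$. Then $u$ extends smoothly to $t=T_*$, and further by Proposition \ref{prop_classical}(3). This contradicts maximality.
\end{proof}

\section{Local existence}\label{four}

From now on $g_0$ is a $C^{l,\alpha}$ cone metric in the class $(S,\beta)$ with $K_0\in C^{0,\alpha}(S,\beta)$. Write $g_0=mh$, where $h$ is a smooth conformal metric on $S$. Since $\beta_i>-1$, we have $m\in L^p(S,h)$ for some $p>1$, and in particular $g_0$ has finite volume. Choose $\kappa>0$ with $\abs{K_0}\le\kappa$ and set
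\begin{equation}\label{eqn_constants}
T=\frac1{8\kappa},\qquad r=\frac{2\int_SK_0\,dA_{g_0}}{\int_SdA_{g_0}},
\end{equation}
so that $\abs r\le2\kappa$. The metric $g(t)=e^{2u}g_0$ has curvature $K=e^{-2u}(K_0-\Delta_{g_0}u)$. The flow \eqref{eqn_flow} starting from $g_0$ is therefore the problem \eqref{eqn_main} on $S^\circ$, with $g=g_0$, $F=K_0$ and $Q=K$.

\begin{lem}\label{lem_limit}
This problem has a solution $u\in C^{2,\alpha}_{loc}(S^\circ\times[0,T])$ that satisfies \eqref{eqn_bounds} and, for every $t\in[0,T]$ and $\phi\in C^\infty(S)$,
\begin{equation}\label{eqn_weak}
\int_Su\,\Delta_h\phi\,dA_h=\int_S\phi\,(K_0-e^{2u}K)\,m\,dA_h .
\end{equation}
\end{lem}

\begin{proof}
Mollify $m$ and $K_0$ in finitely many charts of $S$, with a nonnegative kernel, and patch the results with a partition of unity. This gives smooth functions $m_j>0$ and $F_j$ on $S$ with $\abs{F_j}\le\kappa$ and $m_j\to m$ in $L^1(S,h)$. On each compact subset of $S^\circ$ they are bounded in $C^{0,\alpha}$ and converge uniformly to $m$ and $K_0$.

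Let $u_j$ and $Q_j$ be given by Lemma \ref{lem_smooth} for $g=m_jh$ and $F=F_j$. By \eqref{eqn_bounds} and Lemma \ref{lem_local} with $k=0$, the $u_j$ are bounded in $C^{2,\alpha}$ on compact subsets of $S^\circ\times[0,T]$. A subsequence therefore converges locally uniformly, together with two space derivatives and one time derivative. The limit $u\in C^{2,\alpha}_{loc}$ solves the problem and satisfies \eqref{eqn_bounds}, and $Q_j\to K$ on $S^\circ$.

Integration by parts on the closed surface gives
\[
\int_Su_j\,\Delta_h\phi\,dA_h=\int_S\phi\,(F_j-e^{2u_j}Q_j)\,m_j\,dA_h .
\]
The functions $u_j$, $F_j$, $Q_j$ are uniformly bounded and converge pointwise on $S^\circ$, while $m_j\to m$ in $L^1$. So \eqref{eqn_weak} follows by dominated convergence.
\end{proof}

The weighted estimates are Lemma \ref{lem_local} again, after rescaling.

\begin{lem}\label{lem_weighted}
With $k=\max\{l-2,0\}$, we have $u\in C^{k+2,\alpha}((S,\beta)\times[0,T])$.
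\end{lem}

\begin{proof}
Near $p_i$, the function $u_\lambda$ solves \eqref{eqn_local} with
\[
a=e^{-2w_\lambda}\abs z^{-2\beta_i},\qquad f=\mu\,(K_0)_\lambda,\qquad c=\mu r/2,\qquad\tau=T/\mu\ge T,
\]
and it satisfies $\abs{u_\lambda}\le1$ and $\abs{\partial_tu_\lambda}\le3\kappa$. On a fixed annulus, $a$ and $1/a$ are bounded in $C^{k,\alpha}$ as $\lambda\to0$. So is $f$: for $k=0$ this is the hypothesis on $K_0$, and for $k>0$ it holds because $f=-a\Delta w_\lambda$ by \eqref{eqn_K0}. Lemma \ref{lem_local} now bounds $u_\lambda$ in $C^{k+2,\alpha}$ over any smaller annulus, uniformly in $\lambda$. In a chart of $S^\circ$ the same argument applies without rescaling.
\end{proof}

We arrive at Yin's theorem.

\begin{thm}\label{thm_main}
Let $g_0$ be a $C^{l,\alpha}$ cone metric in the class $(S,\beta)$, where the $\beta_i>-1$ are arbitrary. Assume that $K_0\in C^{0,\alpha}(S,\beta)$, and define $T$ and $r$ by \eqref{eqn_constants}. Then the normalized Ricci flow \eqref{eqn_flow} has a solution $g(t)=e^{2u}g_0$, $0\le t\le T$, with $g(0)=g_0$, $\abs K\le2\kappa$ and the following properties.
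\begin{enumerate}
\item The function $u$ lies in $C^{\max\{l,2\},\alpha}((S,\beta)\times[0,T])$, so each $g(t)$ is a $C^{l,\alpha}$ cone metric in the class $(S,\beta)$.
\item The total curvature is constant. In particular, if the Gauss--Bonnet formula \eqref{eqn_GB} holds for $g_0$, it holds for each $g(t)$.
\item The volume of $g(t)$ is constant.
\item The function $u$ extends continuously to $S\times[0,T]$ and belongs to $C^0([0,T],H^1(S,\beta))$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas \ref{lem_limit} and \ref{lem_weighted} give the solution, the curvature bound and (1). Taking $\phi=1$ in \eqref{eqn_weak} gives (2).

Since $u$ and $\partial_tu$ are bounded, we may differentiate $V(t)=\int_Se^{2u}\,dA_{g_0}$ under the integral sign. By (2) and the choice of $r$,
\[
V'(t)=\int_S(r-2K)\,dA_{g(t)}=r\big(V(t)-V(0)\big).
\]
Hence $V\equiv V(0)$, which is (3).

By \eqref{eqn_weak} and \eqref{eqn_bounds}, the distribution $\Delta_hu(\cdot,t)$ on all of $S$ is a function bounded in absolute value by a fixed multiple of $m\in L^p$. By $L^p$ regularity for the smooth operator $\Delta_h$ \cite[Chapter 9]{GT}, the functions $u(\cdot,t)$ are bounded in $W^{2,p}(S,h)$. This space embeds compactly in both $C^0(S)$ and $H^1(S,h)$. The map $t\mapsto u(\cdot,t)$ is thus Lipschitz into $C^0(S)$, by \eqref{eqn_bounds}, and has relatively compact image in $H^1(S,h)$. It is therefore continuous into $H^1(S,h)$. As the Dirichlet integral is conformally invariant and $g_0$ has finite volume, (4) follows.
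\end{proof}

\begin{rem}
If $K_0\in C^{l,\alpha}(S,\beta)$, the proof of Lemma \ref{lem_weighted} works with $k=l$ and gives $u\in C^{l+2,\alpha}((S,\beta)\times[0,T])$. Some such hypothesis is necessary for this gain, since $\partial_tu=r/2-K_0$ at $t=0$. The metric itself is always smooth on $S^\circ\times(0,T]$: if $g(t)=e^{2v}\abs{dz}^2$ in a chart, then $\partial_tv=e^{-2v}\Delta v+r/2$, and the interior Schauder estimates can be iterated indefinitely.
\end{rem}

\end{document}
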